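\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Yo}{\mathring Y}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title[Minuscule positroid varieties]{Minuscule positroid varieties:\\ Coxeter rotation and spinors}
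\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson, Lam and Speyer showed that positroid varieties are normal and Cohen--Macaulay with rational singularities, and are scheme-theoretic intersections of cyclically shifted Schubert varieties. We extend this theorem beyond the Grassmannian, keeping the cyclic symmetry.

We prove that the translates of the Schubert varieties of $G/P$ by the powers of a Coxeter element are simultaneously Frobenius split if and only if $G/P$ is minuscule. In that case all their intersections are reduced, with ideals generated by Pl\"ucker coordinates. In classical types, the components of these intersections are normal and Cohen--Macaulay with rational singularities.

From this we obtain a cyclically symmetric stratification of the spinor varieties, indexed by bounded affine fixed-point-free involutions, for which the whole Knutson--Lam--Speyer theorem holds. Every positroid variety is one of its closed strata.
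\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction and results}

\subsection{Rotating a Bruhat decomposition}

The $n$ cyclic shifts of the Bruhat decomposition of $\Gr(k,n)$ have a common refinement whose closed strata are the \emph{positroid varieties} \cite{Pos,KLS1}. The principal theorem of \cite{KLS1} has two parts:
\begin{itemize}
\item[(A)] positroid varieties are normal and Cohen--Macaulay, and have rational singularities;
\item[(B)] each one is the scheme-theoretic intersection of $n$ shifted Schubert varieties, and so is cut out by Pl\"ucker coordinates.
\end{itemize}
Gr\"obner bases refining (B) were found by Almousa, Gao and Huang \cite{AGH}.

The known extension to other flag manifolds $G/P$ regards positroid varieties as projections of Richardson varieties. Part (A) holds for these projections, by \cite{KLS2} and \cite{BC}. The description by shifted Schubert varieties is lost, however, and even on a minuscule $G/P$ a projected Richardson variety need not have linear equations \cite[\S4]{KLS2}.

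We keep the cyclic description instead. The cyclic shift is a Coxeter element of $S_n$. So let $G$ be a simple group, $P$ a proper parabolic subgroup, and $c$ a product of the simple reflections in some order. A \defn{rotated Schubert variety} in $X=G/P$ is a translate of a Schubert variety by a power of $c$. A \defn{Coxeter positroid variety} is an irreducible component of an intersection of rotated Schubert varieties. For the Grassmannian and the cyclic shift, these are the positroid varieties.

We work over an algebraically closed field $\K$. Assertions about rational singularities are made only in characteristic zero.

\begin{thm*}[Theorems \ref{t:split} and \ref{t:classical}, Proposition \ref{p:only}, Corollary \ref{c:reduced}]\
\begin{enumerate}
\item In positive characteristic, $X$ has a Frobenius splitting compatible with all rotated Schubert varieties if and only if $X$ is minuscule.
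\item If $X$ is minuscule, every intersection of rotated Schubert varieties is reduced, and its homogeneous ideal is generated by Pl\"ucker coordinates.
\item If $X$ is minuscule and $G$ is of classical type, every Coxeter positroid variety is normal and Cohen--Macaulay, with rational singularities.
\end{enumerate}
\end{thm*}

Parts (1) and (2) include the two exceptional minuscule varieties, the Cayley plane and the Freudenthal variety. We have not been able to decide whether (3) holds for these two.

The splitting in (1) comes from the sum of the $h$ rotated Schubert divisors, where $h$ is the Coxeter number. Outside type $A$ it differs from the splitting used in \cite{KLS2}. The same divisor was used by Daisey and Ducat \cite{DD}, for the $E_n$ series, in their study of Laurent phenomenon algebras. Lam and Postnikov \cite{LP} replaced the cyclic shift by a Coxeter element in order to generalize positroid polytopes.

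\subsection{Spinor varieties and affine involutions}

In the theorem above one has to pass to components, because an intersection of rotated Bruhat cells can be reducible (Example \ref{e:reducible}). On spinor varieties there is a second rotation for which this never happens.

Let $E$ have basis $e_i$, $i\in\Z/2m$, and quadratic form $\sum_{i=1}^m x_ix_{i+m}$. Let $\OG=\OG(m,2m)$ be the variety of $m$-planes on which the form vanishes. Its two components are spinor varieties, and the shift $e_i\mapsto e_{i+1}$ exchanges them. Let $\Inv_m$ be the set of involutions $g$ of $\Z$ such that
\[
g(i+2m)=g(i)+2m\qquad\text{and}\qquad 0<|g(i)-i|\le m\qquad\text{for all }i .
\]
Write $\ell(g)$ for the length of $g$ as an affine permutation.

\begin{thm*}[Proposition \ref{p:strata}, Theorem \ref{t:spinor}]
The common refinement of the $2m$ cyclic shifts of the Bruhat decomposition of $\OG(m,2m)$ is a stratification, with strata $\Yo_g$ indexed by $\Inv_m$.
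\begin{enumerate}
\item Each $\Yo_g$ is smooth and irreducible, of codimension $(\ell(g)-m)/2$.
\item Its closure $Y_g$ is normal and Cohen--Macaulay, with rational singularities.
\item As a scheme, $Y_g$ is the intersection of the $2m$ corresponding shifted Schubert varieties. Its homogeneous ideal is generated by spinor coordinates.
\end{enumerate}
\end{thm*}

Each $\Gr(k,m)$ is a closed stratum, and the strata inside it are the open positroid varieties (Section \ref{ss:Gr}). So (A) and (B) are special cases of this theorem. The closest earlier relatives of the $Y_g$ are the skew-symmetric matrix Schubert varieties of Marberg and Pawlowski \cite{MP}, which are indexed by ordinary fixed-point-free involutions. The decomposition of the orthogonal Grassmannian in \cite{GP} uses a diagonal quadratic form, and is a different one.

\subsection{The tools}

The proofs of (A) in \cite{KLS1,KLS2,BC} start from a Richardson variety mapping onto the given stratum. We have no such model, and use the following criterion in its place.

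\begin{thm*}[Corollary \ref{c:criterion}]
Let $X$ be a smooth projective variety in characteristic $p$, split by $\sigma^{p-1}$ for an anticanonical section $\sigma$. Suppose that the actions $u(t)$ of the additive group on $X$ for which $u(t)\sigma$ has degree at most one in $t$ generate a transitive group. Then every irreducible compatibly split subvariety of $X$ is normal and Cohen--Macaulay.
\end{thm*}

The degree condition is modelled on Mathieu's canonical splittings \cite[Chapter 4]{BK}. It lets us run, without a Borel subgroup, the descending induction that Brion \cite{Br}, following Seshadri, used for multiplicity-free subvarieties.

\section{Some background}

\subsection{Flag manifolds and Coxeter elements}

Take $G$ simply connected, with $T\subset B\subseteq P$, Weyl group $W$, simple roots $\alpha_j$ and fundamental weights $\omega_j$. Schubert varieties are closures of $B$-orbits. The group $W$ permutes the $T$-stable subvarieties of $X$.

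Call a Schubert variety \defn{basic} if it is stable under the maximal parabolic subgroup $P_j$ attached to some $\omega_j$. Its translate by $w\in W$ then depends only on $w\omega_j$. Schubert divisors are basic. Every Schubert variety is an intersection of basic ones, by Deodhar's criterion \cite[Theorem 2.6.1]{BB}.

\begin{lem}\label{l:conj}
For any two Coxeter elements $c,c'$ there is $w\in W$ with $w\langle c'\rangle\omega_j=\langle c\rangle\omega_j$ for all $j$. Each of these orbits has $h$ elements.
\end{lem}

\begin{proof}
Coxeter elements are connected by moves $c=s_iv\mapsto c'=vs_i$, where $v$ does not involve $s_i$ \cite[\S3.16]{Hum}. For such a move $s_i(c')^a\omega_j=c^as_i\omega_j$, and $s_i\omega_j$ is $\omega_j$ or $c\omega_j$. So $w=s_i$ works.

For the second claim we may take $c$ bipartite, and the rank at least two. Then $c$ rotates by $2\pi/h$ a plane meeting the interior of the dominant chamber \cite[\S3.17]{Hum}, and $\omega_j$ has nonzero projection to this plane.
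\end{proof}

Thus $w$ carries the $c'$-rotations of a basic Schubert variety to its $c$-rotations. In each proof below we may therefore use whichever Coxeter element is convenient.

\subsection{Minuscule posets}\label{ss:heap}

We call $X$ \defn{minuscule} if $P=P_r$ and $\omega=\omega_r$ is a minuscule weight. Then $X\subseteq\PP(V_\omega)$, where $V_\omega$ has a basis $v_\mu$, $\mu\in W\omega$. The dual basis consists of the \defn{Pl\"ucker coordinates} $p_\mu$, called spinor coordinates when $X$ is a spinor variety. Every root subgroup acts on $V_\omega$ by matrices of degree one in its parameter. The ideal of a Schubert variety in $\bigoplus_d H^0(X,\cO(d))$ is generated by Pl\"ucker coordinates \cite{Ses}.

Let $H$ be the poset of positive coroots $\gamma$ with $\langle\omega,\gamma\rangle=1$. It is the interval from $\alpha_r^\vee$ to the highest coroot, so it is graded by height, with heights $1,\dots,h-1$. We use the following standard facts \cite{Pr,St}. There is a bijection $I\mapsto w_I$ from the order ideals of $H$ to the minimal representatives of $W/W_P$, and a coloring of $H$ by the nodes of the Dynkin diagram, such that:
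\begin{itemize}
\item[(H1)] The elements of any one color form a chain.
\item[(H2)] If $\gamma_1,\dots,\gamma_l$ is a linear extension of $I$, with colors $j_1,\dots,j_l$, then $s_{j_l}\cdots s_{j_1}$ is a reduced word for $w_I$, and $\gamma_l=s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}^\vee$. Moreover $\mu(I):=w_I\omega=\omega-\alpha_{j_1}-\dots-\alpha_{j_l}$.
\item[(H3)] The pairing $\langle\mu(I),\alpha_j^\vee\rangle$ is $1$ if $j$ colors a minimal element of $H\setminus I$, is $-1$ if $j$ colors a maximal element of $I$, and is $0$ otherwise.
\end{itemize}

Put $I_a=\{\gamma\in H:\hgt\gamma\le a\}$ and $\mu_a=\mu(I_a)$. Index the two bipartite classes of nodes by $\Z/2$, with $r$ in class $1$, and let $c_0,c_1$ be the products of the simple reflections in these classes. The next lemma is a case of the relation between Coxeter elements and rowmotion found by Rush and Shi \cite{RS}.

\begin{lem}\label{l:orbit}
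The orbit of $\omega$ under $c=c_1c_0$ is $\{\mu_0,\dots,\mu_{h-1}\}$.
\end{lem}

\begin{proof}
Let $J_a$ be the set of colors occurring in height $a$. By (H3), $\langle\mu_a,\alpha_j^\vee\rangle$ is $1$ on $J_{a+1}$, is $-1$ on $J_a$, and is $0$ elsewhere. We claim that $J_a$ lies in class $a$ and that $\mu_a=c_a\mu_{a-1}$. This holds for $a=1$. If it holds up to $a$, then for $j$ in class $a$ we have $\langle\mu_a,\alpha_j^\vee\rangle=-\langle\mu_{a-1},\alpha_j^\vee\rangle\le0$. So $J_{a+1}$ lies in class $a+1$, and $c_{a+1}\mu_a=\mu_a-\sum_{j\in J_{a+1}}\alpha_j=\mu_{a+1}$.

Since $c_0\mu_0=\mu_0$ and $\mu_h=\mu_{h-1}$, our set is the orbit of $\omega$ under $\langle c_0,c_1\rangle$. As $c_0$ fixes $\omega$, it is also the orbit under $c$.
\end{proof}

\subsection{Frobenius splittings}

On a smooth variety in characteristic $p$, the $p^{-1}$-linear maps $\varphi:\cO_X\to\cO_X$ correspond to sections of $\cO((1-p)K_X)$ \cite[\S1.3]{BK}. Such a map is a \defn{splitting} if $\varphi(1)=1$. It \defn{compatibly splits} a closed subscheme $Y$ if it preserves the ideal sheaf $\cI_Y$. We quote the following from \cite[1.1.7, 1.1.8, 1.2.1, 1.2.8, 1.4.10]{BK}.

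\begin{lem}\label{l:BK}
Let $X$ be a smooth projective variety with a splitting.
\begin{enumerate}
\item Compatibly split subschemes are reduced. Their unions, intersections and components are compatibly split.
\item A reduced $Y$ is compatibly split if it is so on an open set meeting every component of $Y$.
\item If $q:X\to X'$ satisfies $q_*\cO_X=\cO_{X'}$, then $X'$ inherits a splitting, compatible with the image of every compatibly split subvariety.
\item If $Y$ is compatibly split and $L$ is ample, then $H^1(X,\cI_Y\otimes L)=0$.
\item If a divisor $D$ is compatibly split, then $(p-1)(-K_X-D)$ is effective.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:ideal}
Let $\Omega_1,\dots,\Omega_l$ be $W$-translates of Schubert varieties in a minuscule variety. Suppose that in each positive characteristic some splitting is compatible with all of them. Then, in every characteristic, the sum of their homogeneous ideals is radical and is generated by Pl\"ucker coordinates.
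\end{lem}

\begin{proof}
Each summand is generated by Pl\"ucker coordinates. For compatibly split $Y,Y'$, apply Lemma \ref{l:BK}(4) to
\[
0\to\cI_{Y\cup Y'}(d)\to\cI_Y(d)\oplus\cI_{Y'}(d)\to\cI_{Y\cap Y'}(d)\to0,\qquad d>0 .
\]
This shows that the ideals of $Y$ and $Y'$ sum to the ideal of the reduced scheme $Y\cap Y'$. Induction on $l$ settles positive characteristic. The quotient ring is defined over $\Z$, and geometric reducedness is a constructible condition, so characteristic zero follows.
\end{proof}

\section{Frobenius splitting of rotated Schubert varieties}

Let $w_P$ be the longest element of $W_P$. The anticanonical class of $G/P$ has weight $\rho+w_P\rho$. For a node $r$ outside $P$, the coefficient of $\omega_r$ in this weight is
\begin{equation}\label{e:index}
1+\hgt(w_P\alpha_r^\vee)\le h .
\end{equation}
Equality holds exactly when $w_P\alpha_r^\vee$ is the highest coroot. This coroot has coefficient $1$ at $r$ and $0$ at any other node outside $P$, so equality forces $X$ to be minuscule. Conversely, a minuscule variety has $\cO(-K_X)=\cO(h)$.

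\begin{prop}\label{p:only}
If some splitting of $X$ is compatible with all rotated Schubert divisors, then $X$ is minuscule.
\end{prop}

\begin{proof}
The Schubert divisor of class $\omega_r$ is the zero set of the extremal weight coordinate indexed by $w_0\omega_r$, which is the negative of a fundamental weight. By Lemma \ref{l:conj} it has $h$ distinct rotations. Lemma \ref{l:BK}(5) then forces equality in \eqref{e:index}.
\end{proof}

From now on $X$ is minuscule. Let $D$ be its Schubert divisor, and let $\sigma$ be an anticanonical section with divisor $\sum_{i=0}^{h-1}c^iD$.

\begin{theorem}\label{t:split}
In characteristic $p$, after rescaling $\sigma$, the section $\sigma^{p-1}$ defines a splitting $\varphi$ of $X$. It is compatible with every rotated Schubert variety.
\end{theorem}

\begin{proof}
Take $c=c_1c_0$. Since $D=\{p_{\mu_{h-1}}=0\}$, Lemma \ref{l:orbit} gives $\sigma=\prod_{a=0}^{h-1}p_{\mu_a}$ up to a scalar.

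\emph{Step 1: a chart.} List $H$ as $\gamma_1,\dots,\gamma_N$ by weakly increasing height, with colors $j_1,\dots,j_N$. Let $y_j(t)$ be the root subgroup of $-\alpha_j$, and put
\[
v(t)=y_{j_N}(t_N)\cdots y_{j_1}(t_1)\,v_\omega .
\]
Let $\psi:Z\to X$ be the Bott--Samelson resolution for the reduced word $s_{j_N}\cdots s_{j_1}$. The $t_l$ are coordinates on an open set $\A^N\subset Z$, on which $\psi(t)=[v(t)]$, and the boundary divisor $Z_l$ meets this set in $\{t_l=0\}$.

The classes of the $Z_l$ form a basis of $\operatorname{Pic}Z$. The pullback of the line bundle of weight $\lambda$ on $G/B$ has class $L(\lambda)=\sum_l\langle\lambda,\gamma_l\rangle Z_l$, by Chevalley's formula and (H2). Also $K_Z=-\sum_lZ_l-L(\rho)$ \cite[Proposition 2.2.2]{BK}. The ramification divisor of $\psi$ is supported on $\bigcup Z_l$ and has class $K_Z+L(h\omega)$, so it equals
\[
\sum_l\,(h-1-\hgt\gamma_l)\,Z_l .
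\]
For $S\subseteq H$ write $t^S=\prod_{\gamma_l\in S}t_l$. Then $\prod_{a=0}^{h-1}t^{I_a}=\prod_lt_l^{\,h-\hgt\gamma_l}$. Hence, after rescaling,
\begin{equation}\label{e:sigma}
\sigma=F\cdot t_1\partial_{t_1}\wedge\dots\wedge t_N\partial_{t_N},
\qquad F=\prod_{a=0}^{h-1}\frac{p_{\mu_a}(v(t))}{t^{I_a}} .
\end{equation}
So $\sigma^{p-1}$ acts on Laurent polynomials by $\varphi(f)=\tau(F^{p-1}f)$. Here $\tau$ is the $p^{-1}$-linear map sending $t^e$ to $t^{e/p}$ if $e\in p\Z^N$, and to $0$ otherwise.

\emph{Step 2: the monomials of $F$.} Let $I$ be an order ideal. By (H2), $p_{\mu(I)}(v(t))$ is a sum of distinct terms $\pm t^S$, one of which is $\pm t^I$. Comparing weights, each $S$ that occurs has as many elements of each color as $I$ has. By (H1), an order ideal meets each color class in an initial segment. Working one color at a time, we get
\begin{gather}
\sum_{\gamma_l\in S}l>\sum_{\gamma_l\in I}l\quad\text{if }S\ne I,\label{e:lead}\\
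|S\setminus J|\ge|I\setminus J|\quad\text{for every order ideal }J.\label{e:val}
\end{gather}
Give $t_l$ weight $l$. By \eqref{e:lead}, $F$ is $\pm1$ plus monomials of positive weight, so $F^{p-1}$ has constant term $1$. Now $\varphi(1)$ is a regular function on $X$, hence a constant. So $\varphi(1)=1$.

\emph{Step 3: compatibility.} Let $\Omega$ be the closure of $Bw_JP/P$. For a Laurent polynomial $f$, let $\nu(f)$ be the least total degree of a monomial of $f$ in the variables $t_l$ with $\gamma_l\notin J$. Setting these variables to zero leaves a reduced word for $w_J$, so $\psi$ maps the resulting coordinate subspace onto a dense subset of $\Omega$.

The image $\psi(\A^N)$ lies in the affine open set $\{p_\omega\neq0\}$. A regular function $f$ on this set therefore vanishes on $\Omega$ if and only if $\nu(f)>0$. By \eqref{e:val} we have $\nu(F)\ge0$, whence $\nu(\varphi(f))\ge\nu(f)/p$. So $\Omega$ is compatibly split, by Lemma \ref{l:BK}(2).

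Finally, a lift of $c$ to $G$ preserves the divisor of $\sigma$. It thus carries $\varphi$ to a multiple of $\varphi$ that is again a splitting, that is, to $\varphi$. So every $c^i\Omega$ is compatibly split.
\end{proof}

Combining this with Lemma \ref{l:ideal} gives the following.

\begin{cor}\label{c:reduced}
On a minuscule variety, in any characteristic, every intersection of rotated Schubert varieties is reduced, and its homogeneous ideal is generated by Pl\"ucker coordinates.
\end{cor}

\begin{example}
``Minuscule'' cannot be replaced by ``cominuscule'' here. On the quadric threefold $x_1x_3+x_2x_4+x_0^2=0$ the rotated Schubert divisors are $\{x_i=0\}$ for $1\le i\le4$. The scheme $\{x_1=x_2=0\}$ is a double line.
\end{example}

\begin{example}\label{e:reducible}
On the minuscule quadric $x_1x_4+x_2x_5+x_3x_6+x_+x_-=0$, the Coxeter element permutes $x_1,\dots,x_6$ cyclically and exchanges $x_+$ with $x_-$. The locus $x_1=x_3=x_5=0$, $x_2x_4x_6\ne0$ is an intersection of six rotated Bruhat cells. It has two components, $x_+=0$ and $x_-=0$, and they meet. So for a Coxeter element the closure of an intersection of cells need not be irreducible or normal.
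\end{example}

\section{Sweeping by additive groups}

In this section $X$ is any smooth projective variety, and $q:X\times\PP^1\to X$ is the projection. Let $U=\{u(t)\}$ be an action of the additive group on $X$. For a reduced closed $Y\subseteq X$, put
\[
Y^U=\overline{\{(u(t)y,t):y\in Y,\ t\in\A^1\}}\subseteq X\times\PP^1,\qquad UY=q(Y^U).
\]
We call $UY$ the \defn{sweep} of $Y$. Over $\A^1$, the variety $Y^U$ is isomorphic to $Y\times\A^1$. If $Y$ is irreducible and not $U$-stable, then $\dim UY=\dim Y+1$, so $Y^U\to UY$ is generically finite.

Say that $U$ is \defn{linear} for an anticanonical section $\sigma$ if $u(t)\sigma=\sigma+t\sigma'$ for some $\sigma'$.

\begin{lem}\label{l:sweep}
Suppose that $\sigma^{p-1}$ defines a splitting $\varphi$, that $U$ is linear for $\sigma$, and that $Y$ is compatibly split (and possibly reducible). Then $UY$ is compatibly split, and $q_*\cO_{Y^U}=\cO_{UY}$. In particular $Y^U\to UY$ has connected fibers, and it is birational if $Y$ is irreducible and not $U$-stable.
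\end{lem}

\begin{proof}
The vector fields $t\partial_t$ and $t^2\partial_t$ are regular on $\PP^1$, so $\Sigma=(\sigma+t\sigma')\wedge t\partial_t$ is an anticanonical section of $X\times\PP^1$. On $X\times\A^1$ it is the image of $\sigma\wedge t\partial_t$ under the automorphism $(x,t)\mapsto(u(t)x,t)$.

The section $(\sigma\wedge t\partial_t)^{p-1}$ defines the product of $\varphi$ with the standard splitting of $\A^1$. This product is compatible with $Y\times\A^1$ and with $X_0=X\times\{0\}$, and it induces $\varphi$ on $X_0$. Hence $\Sigma^{p-1}$ defines a splitting $\Phi$ of $X\times\PP^1$ that is compatible with $Y^U$ and $X_0$, and induces $\varphi$ on $X_0$. Push $\Phi$ forward along $q$. Restricting to $X_0$ shows that the result is $\varphi$. So $UY$ is compatibly split, by Lemma \ref{l:BK}(3).

Let $\cI$ be the ideal sheaf of $Y^U$. As $\Sigma$ vanishes on $X_0$, the map $\Phi$ extends to a map $\cO((p-1)X_0)\to\cO$. The extension takes $\cI((p-1)X_0)$ into $\cI$, because no component of $Y^U$ lies in $X_0$. Iterating, $\cI$ is a direct summand of the $e$th Frobenius pushforward of $\cI((p^e-1)X_0)$, for every $e$. Since $X_0$ is $q$-ample, Serre vanishing gives $R^1q_*\cI=0$. Thus $\cO_X\to q_*\cO_{Y^U}$ is surjective, and its kernel is the ideal of $UY$.
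\end{proof}

Call a variety \defn{good} at a point if it is normal and Cohen--Macaulay there and, in characteristic zero, has a rational singularity there. The next proposition holds in any characteristic. Its proof is adapted from \cite[\S3]{Br}.

\begin{prop}\label{p:good}
Let $\cU$ be a set of additive group actions on $X$, and $\cY$ a set of irreducible closed subvarieties. Assume:
\begin{enumerate}
\item if $Y\in\cY$ is not stable under $U\in\cU$, then $UY\in\cY$ and $Y^U\to UY$ is birational;
\item each $Y\in\cY$ is good at the generic point of every irreducible closed $Z\subseteq Y$ that is stable under all of $\cU$.
\end{enumerate}
Then every $Y\in\cY$ is good everywhere.
\end{prop}

\begin{proof}
We first make an observation.
\begin{itemize}
\item[$(*)$] If $Z\subseteq X$ is irreducible and not $U$-stable, and $Z^U$ is a component of the support of a coherent sheaf $\cN$, then $q_*\cN\ne0$.
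\end{itemize}
Indeed, the subsheaf of $\cN$ annihilated by the ideal of $Z^U$ has support exactly $Z^U$. Its pushforward is nonzero because $q$ is generically finite on $Z^U$.

We now use descending induction on $\dim Y$, and treat the three properties in order. Suppose that the property under consideration fails, and let $Z$ be a component of the locus in $Y$ where it does. By (2), some $U\in\cU$ does not stabilize $Z$. Being connected, $U$ cannot stabilize $Y$ either. So $Y'=UY$ is good by induction, and $\widehat Y=Y^U$ maps birationally to it.

We have $q_*\cO_{\widehat Y}=\cO_{Y'}$ because $Y'$ is normal. We have $R^1q_*\cO_{\widehat Y}=0$ because it is a quotient of $R^1q_*\cO_{X\times\PP^1}$. Since $\widehat Y\cong Y\times\A^1$ over $\A^1$, the variety $Z^U$ is a component of the support of the sheaf $\cN$ chosen in each case below. We show that $q_*\cN=0$, contradicting $(*)$.

\emph{Normality.} Let $\pi:\widetilde Y\to\widehat Y$ be the normalization and $\cN=\pi_*\cO_{\widetilde Y}/\cO_{\widehat Y}$. Both $\cO_{\widehat Y}$ and $\pi_*\cO_{\widetilde Y}$ push forward to $\cO_{Y'}$, and $R^1q_*\cO_{\widehat Y}=0$. So $q_*\cN=0$.

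\emph{The Cohen--Macaulay property.} Let $e=\dim\widehat Y$, and let $\mathcal H^b$ be the cohomology sheaves of the dualizing complex $\omega^\bullet_{\widehat Y}$. The non-Cohen--Macaulay locus of $\widehat Y$ is the union of their supports for $b\ne-e$, and we take $\cN$ to be a suitable one of these. Grothendieck duality gives $Rq_*\omega^\bullet_{\widehat Y}=\omega^\bullet_{Y'}$, which is concentrated in degree $-e$. The spectral sequence with terms $R^aq_*\mathcal H^b$ degenerates, since only $a=0,1$ occur. So $q_*\mathcal H^b=0$ for $b\ne-e$.

\emph{Rational singularities.} Let $\pi:\widetilde Y\to\widehat Y$ be a resolution, and let $\cN$ be the cokernel of the inclusion $\pi_*\omega_{\widetilde Y}\to\mathcal H^{-e}$. We now know that $Y$ is normal and Cohen--Macaulay. So over $\A^1$ the support of $\cN$ is the non-rational locus, by Kempf's criterion. The map $q_*\pi_*\omega_{\widetilde Y}\to q_*\mathcal H^{-e}=\omega_{Y'}$ is an isomorphism, as $Y'$ has rational singularities. Also $R^1q_*(\pi_*\omega_{\widetilde Y})$ injects into $R^1(q\pi)_*\omega_{\widetilde Y}$, which vanishes by Grauert--Riemenschneider. So $q_*\cN=0$.
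\end{proof}

\begin{cor}\label{c:criterion}
Suppose that $\sigma^{p-1}$ splits $X$, and that the actions linear for $\sigma$ generate a transitive group. Then every irreducible compatibly split subvariety is normal and Cohen--Macaulay.
\end{cor}

\begin{proof}
Hypothesis (1) of Proposition \ref{p:good} is Lemma \ref{l:sweep}. In hypothesis (2) the only possible $Z$ is $X$.
\end{proof}

\section{Singularities of Coxeter positroid varieties}\label{s:classical}

We return to a minuscule $X$ and the splitting $\varphi$ of Theorem \ref{t:split}. In characteristic $p$, let $\cY$ be the set of irreducible compatibly split subvarieties. In characteristic zero it is enough to work over $\overline{\mathbb Q}$. There we let $\cY$ consist of the irreducible subvarieties whose reductions are compatibly split at almost all primes of a number field of definition. In either case $\cY$ contains the Coxeter positroid varieties.

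Our sets $\cU$ will consist of root subgroups that are linear for $\sigma$ in every characteristic. Hypothesis (1) of Proposition \ref{p:good} then follows from Lemma \ref{l:sweep}. This is also true in characteristic zero, since $Y^U$, $UY$ and the degree of the map between them commute with reduction at almost all primes.

To check linearity, note that $\sigma$ is a product of $h$ Pl\"ucker coordinates, each of which moves with degree at most one under a root subgroup. So \emph{a root subgroup that stabilizes all but one of the divisors $c^iD$ is linear for $\sigma$.}

\subsection{The spinor variety}\label{ss:big}

Let $m\ge2$, let $E$ be as in the introduction, and write $E_{[a,b]}$ for the span of $e_a,\dots,e_b$. Add a hyperbolic plane with isotropic basis $e_+,e_-$. Let $\widetilde X$ be one family of maximal isotropic subspaces of $E\oplus\langle e_+,e_-\rangle$. This is the spinor variety of type $D_{m+1}$. We take $B$ to stabilize the spaces $E_{[1,j]}$, $j\le m$.

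The Coxeter element $c=s_1\cdots s_{m+1}$ acts by $e_i\mapsto e_{i+1}$ and $e_\pm\mapsto e_\mp$. The $h=2m$ rotated Schubert divisors are
\[
D_a=\{V: V\cap(E_{[a,a+m-1]}\oplus\K e_\pm)\ne0\},\qquad a\in\Z/2m,
\]
where the sign alternates with $a$. For $i\in\Z/2m$ define a root subgroup $U_i$ by
\begin{equation}\label{e:U}
u_i(t):\qquad e_{i+1}\mapsto e_{i+1}+te_i,\qquad e_{i+m}\mapsto e_{i+m}-te_{i+m+1},
\end{equation}
the other basis vectors being fixed. It stabilizes $D_a$ unless $a=i+1$, so it is linear for $\sigma$. The groups $U_i$ and $U_{i+m}$ belong to opposite roots, and the reflections in these roots generate the Weyl group of type $D_m$. So the $U_i$ generate $SO(E)$.

Let $X_\pm=\{V\in\widetilde X:e_\pm\in V\}$. These subvarieties have codimension $m$. The map $V\mapsto V\cap E$ identifies $X_+\sqcup X_-$ with $\OG(m,2m)$.

\begin{lem}\label{l:orbits}
The orbits of $SO(E)$ on $\widetilde X$ are $X_+$, $X_-$ and the complement of their union.
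\end{lem}

\begin{proof}
If $V$ contains neither $e_+$ nor $e_-$, then $V\cap\langle e_+,e_-\rangle=0$. So $V_0=V\cap E$ has dimension $m-1$, and $V/V_0$ is the graph of an anti-isometry from $\langle e_+,e_-\rangle$ to the hyperbolic plane $(V_0^\perp\cap E)/V_0$. The group $SO(E)$ is transitive on the possible $V_0$. The stabilizer of $V_0$ induces $SO_2$ on this plane, and $SO_2$ is transitive on the anti-isometries whose graphs lie in a given family.
\end{proof}

\begin{lem}\label{l:snc}
In characteristic $p$, the subvarieties $X_\pm$ are compatibly split. An irreducible compatibly split subvariety containing $X_\pm$ is smooth at the generic point of $X_\pm$.
\end{lem}

\begin{proof}
Let $(R,\mathfrak m)$ be the local ring of $\widetilde X$ at the generic point of $X_+$. It is regular of dimension $m$. The $m$ divisors $D_a$ with sign $+$ contain $X_+$. So $\sigma$ has a local equation $f=f_1\cdots f_mf'$, where $f_1,\dots,f_m\in\mathfrak m$ are their equations.

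Fedder's criterion \cite{Fed} says that $f^{p-1}\notin\mathfrak m^{[p]}$, and that a compatibly split prime $\mathfrak p$ satisfies $f^{p-1}\mathfrak p\subseteq\mathfrak p^{[p]}$. Since $\mathfrak m^{m(p-1)+1}\subseteq\mathfrak m^{[p]}$, the factor $f'$ is a unit. The linear parts of the $f_i$ are independent, since every monomial of degree $m(p-1)$ in $m-1$ variables is divisible by the $p$th power of a variable. So the $f_i$ generate $\mathfrak m$. Thus $X_+$ is a component of an intersection of the $D_a$, and is compatibly split.

Let $\mathfrak p\subset R$ be a compatibly split prime, and $S=\{i:f_i\in\mathfrak p\}$. The $f_i$ with $i\in S$ are part of a regular system of parameters of $R_{\mathfrak p}$. A further parameter $y$ would give $y\prod_{i\in S}f_i^{p-1}\notin\mathfrak p^{[p]}R_{\mathfrak p}$, which is impossible. So $\mathfrak p=(f_i:i\in S)$, and $R/\mathfrak p$ is regular. The same argument applies to $X_-$.
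\end{proof}

\begin{prop}\label{p:spin}
For $X=\widetilde X$, every member of $\cY$ is good.
\end{prop}

\begin{proof}
Apply Proposition \ref{p:good} with $\cU=\{U_i\}$. By Lemma \ref{l:orbits}, hypothesis (2) concerns only $Z=\widetilde X$ and $Z=X_\pm$. It holds in characteristic $p$ by Lemma \ref{l:snc}. Smoothness at the generic point of $X_\pm$ lifts from almost all reductions to characteristic zero.
\end{proof}

\subsection{All classical types}

\begin{theorem}\label{t:classical}
If $X$ is minuscule of classical type, every Coxeter positroid variety is normal and Cohen--Macaulay, and has rational singularities in characteristic zero.
\end{theorem}

\begin{proof}
On $\Gr(k,n)$ the divisors $c^iD$ are the loci where $V$ meets the span of $n-k$ cyclically consecutive basis vectors. Each root subgroup $e_{i+1}\mapsto e_{i+1}+te_i$, $i\in\Z/n$, moves only one of them. These subgroups generate $SL_n$, so Proposition \ref{p:good} applies.

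The spinor varieties of type $D$ are covered by Proposition \ref{p:spin}. The minuscule variety of type $B_m$ is $\widetilde X$ again, with the same Schubert varieties and the same rotation.

There remain the projective spaces of type $C$ and the quadrics $\sum x_iy_i=0$ of type $D$. Here the Coxeter positroid varieties are components of sections by coordinate subspaces. So they are linear spaces or quadrics of rank at least four, and these are good.
\end{proof}

In types $E_6$ and $E_7$ we do not know of additive groups that are linear for $\sigma$, and this is where the argument stops.

\section{Spinor positroid varieties}

Put $n=2m$. The case $m=1$ consists of two points, so we take $m\ge2$.

\subsection{From isotropic subspaces to affine involutions}

An \defn{affine permutation} here is a bijection $g$ of $\Z$ with $g(i+n)=g(i)+n$ and $\sum_{i=1}^n(g(i)-i)=0$. Call it \defn{bounded} if $|g(i)-i|\le m$ for all $i$. Put
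\[
d_g(a,b)=\#\{i\ge a: g(i)\le b-m\}.
\]
Then $g\le g'$ in Bruhat order if and only if $d_g\le d_{g'}$ \cite[\S8.3]{BB}.

Let $V\subset E$ be any $m$-plane. Let $f_V(a)$ be the least $b\in[a,a+n-1]$ such that some vector of $V\cap E_{[a,b]}$ has nonzero $a$th coordinate, or $a+n$ if there is no such $b$. This is the juggling pattern that \cite{KLS1} attaches to a matrix with kernel $V$. Put $g_V=f_V-m$. By \cite[\S\S3, 5]{KLS1}, $g_V$ is a bounded affine permutation, characterized among these by
\[
\dim(V\cap E_{[a,b]})=d_{g_V}(a,b)\qquad\text{for }0\le b-a+1\le n,
\]
and the bounded affine permutations form a lower order ideal in Bruhat order.

\begin{lem}\label{l:inv}
If $V\in\OG$, then $g_V\in\Inv_m$.
\end{lem}

\begin{proof}
Write $g=g_V$. We have $E_{[a,b]}^\perp=E_{[b-m+1,a+m-1]}$ and $V^\perp=V$, so
\begin{equation}\label{e:dual}
d_g(b-m+1,a+m-1)=d_g(a,b)+m-(b-a+1).
\end{equation}
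For any affine permutation, the right side equals
\[
\#\{i<a:g(i)>b-m\}=d_{g^{-1}}(b-m+1,a+m-1).
\]
Hence $g=g^{-1}$. For an involution,
\begin{equation}\label{e:parity}
d_g(a+1,a+m)-d_g(a,a+m-1)=\operatorname{sign}(g(a)-a).
\end{equation}
The isotropic spaces $E_{[a,a+m-1]}$ and $E_{[a+1,a+m]}$ lie in opposite families. So the left side is odd, and $g(a)\ne a$.
\end{proof}

For any $g\in\Inv_m$, the parity of $d_g(a,a+m-1)$ alternates with $a$, by \eqref{e:parity}. Let $\OG_g$ be the component of $\OG$ on which $\dim(V\cap E_{[a,a+m-1]})$ has this parity. Define
\[
\Yo_g=\{V\in\OG:g_V=g\},\qquad Y_g=\{V\in\OG_g:g_V\ge g\}.
\]
By \eqref{e:dual}, only intervals of length at most $m$ are needed in these conditions. So the nonempty $\Yo_g$ are the pieces of the common refinement of the $n$ shifted Bruhat decompositions, and $Y_g$ is the intersection of the corresponding shifted Schubert varieties.

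\subsection{Bridges}

The groups $U_i$ of \eqref{e:U} act on $\OG$. They play the part of the bridges in Postnikov's theory \cite{Pos}.

Fix $i$, and let $s$ be the affine simple reflection exchanging $i$ and $i+1$. For $g\in\Inv_m$ we have $sgs=g$ exactly when $g(i)=i+1$. Otherwise $\ell(sgs)=\ell(g)\pm2$, with the minus sign when $g(i)>g(i+1)$. In that last case we call $i$ a \defn{proper descent} of $g$. Let $g^\downarrow$ be the smaller of $g$ and $sgs$. It lies in $\Inv_m$. Also $\OG_{g^\downarrow}=\OG_g$, since conjugation by $s$ does not change $d_g(a,a+m-1)$ for $a\not\equiv i+1$.

\begin{lem}\label{l:bridge}\
\begin{enumerate}
\item If $V\in\Yo_g$, then $g_{u_i(t)V}$ is $g$ or $sgs$.
\item If $i$ is a proper descent of $g$, then $(t,V)\mapsto u_i(t)V$ is an open immersion $\mathbb G_m\times\Yo_g\to\Yo_{g^\downarrow}$.
\item If $g\le g'$ and $\OG_g=\OG_{g'}$, then $g^\downarrow\le g'^\downarrow$.
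\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $u_i(t)$ is a product of two transvections. The first fixes $E_{[a,b]}$ unless $a\equiv i+1$, so it changes $g_V$ at most by right multiplication by $s$. The second fixes $E_{[a,b]}$ unless $b\equiv i+m$, so it changes $g_V$ at most by left multiplication by $s$. If $gs$ or $sg$ is an involution, then $g(i)=i+1$, and $gs=sg$ has fixed points. Now use Lemma \ref{l:inv}.

(2) We have $g^\downarrow(i)=g(i+1)<g(i)=g^\downarrow(i+1)$. Put $b=g(i+1)+m$. Then $i+1\le b\le i+n-1$ because $g$ is bounded, and $b\ne i+m$ because the descent is proper. So $E_{[i+2,b]}\subset E_{[i,b]}$ are $U_i$-stable, with quotient $\langle e_i,e_{i+1}\rangle$.

Let $V\in\Yo_g\cup\Yo_{g^\downarrow}$; this set is $U_i$-stable by (1). Exactly one of $g_V(i)$ and $g_V(i+1)$ is at most $b-m$. So the image of $V\cap E_{[i,b]}$ in $\langle e_i,e_{i+1}\rangle$ is a line $\lambda(V)$. This line is $\langle e_{i+1}\rangle$ exactly when $g_V(i+1)\le b-m$, that is, when $V\in\Yo_g$.

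The map $\lambda$ is $U_i$-equivariant, and it is a morphism on $\Yo_{g^\downarrow}$ because the ranks involved are constant there. Our map therefore has as its image the open set where $\lambda=\langle e_{i+1}+te_i\rangle$ with $t\ne0$. Its inverse on that set is $V\mapsto(t,u_i(-t)V)$.

(3) Let $g_*$ be the least element of $\{g,gs,sg,sgs\}$. The map $g\mapsto g_*$ preserves Bruhat order \cite[Proposition 2.5.1]{BB}, so $g_*\le g'_*\le g'^\downarrow$. If $g(i)\ne i+1$, then $g_*=g^\downarrow$ and we are done.

Otherwise $g^\downarrow=g$ and $g_*=gs$. The function $d_g$ exceeds $d_{gs}$ only at $(i+1,i+m)$ and its translates, and there by one. At these points $d_g$ and $d_{g'^\downarrow}$ have the same parity. So $d_{gs}\le d_{g'^\downarrow}$ implies $d_g\le d_{g'^\downarrow}$.
\end{proof}

\begin{prop}\label{p:strata}
For every $g\in\Inv_m$, the variety $\Yo_g$ is nonempty, smooth and irreducible, of codimension $(\ell(g)-m)/2$.
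\end{prop}

\begin{proof}
We prove nonemptiness by induction on $m$, and for fixed $m$ by descending induction on $\ell(g)$.

Suppose that $g(a)=a-m$ for some $a$. Delete $a+m\Z$ from $\Z$ and renumber in order. Translation by $m$ becomes translation by $m-1$, and $g$ becomes an element $\bar g\in\Inv_{m-1}$. Choose $\bar V\in\Yo_{\bar g}$ in the span of the basis vectors other than $e_a,e_{a+m}$. The definition of $f_V$ shows that $\bar V\oplus\K e_a\in\Yo_g$.

Otherwise $|g(j)-j|<m$ for all $j$. Choose $i$ with $g(i)<g(i+1)$. For each $j$, the reflection $s$ moves at most one of $j$ and $g(j)$. So $sgs$ is bounded, and it has $i$ as a proper descent. Then $\Yo_{sgs}$ is nonempty by induction, and so is $\Yo_g$ by Lemma \ref{l:bridge}(2).

For the remaining claims, Lemma \ref{l:bridge}(2) and ascending induction on $\ell(g)$ reduce us to the case where $g$ has no proper descent. Let $i<j$ be consecutive descents of $g$. Then $g$ exchanges $i$ with $i+1$ and $j$ with $j+1$, and it increases on $[i+1,j]$. So it fixes $[i+2,j-1]$ pointwise, which forces $j=i+2$. Thus $g$ is one of the two products of $m$ commuting simple reflections, and $\ell(g)=m$.

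Each component of $\OG$ has a dense open stratum. By Lemma \ref{l:bridge}(2), its index has no proper descent. So our two elements index these two open strata.
\end{proof}

\subsection{Closures, equations and singularities}

\begin{theorem}\label{t:spinor}
For every $g\in\Inv_m$, the closure of $\Yo_g$ is $Y_g$. It is normal and Cohen--Macaulay, and has rational singularities in characteristic zero. It is the scheme-theoretic intersection of the $2m$ shifted Schubert varieties determined by $g$, and its homogeneous ideal in $\OG_g$ is generated by spinor coordinates.
\end{theorem}

\begin{proof}
Begin in characteristic $p$, and identify $\OG$ with $X_+\sqcup X_-\subset\widetilde X$ as in Section \ref{ss:big}. For an interval of length at most $m$, a condition $\dim(V\cap E_{[a,b]})\ge d$ defines a union of rotated Schubert varieties in $\widetilde X$. By Theorem \ref{t:split} and Lemma \ref{l:snc}, $\varphi$ therefore compatibly splits $X_\pm$, all shifted Schubert varieties of $\OG$, and all $Y_g$. Lemma \ref{l:ideal}, applied to $\OG_g$, gives the last sentence of the theorem in every characteristic.

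We next show that $Y_g$ is irreducible in characteristic $p$, by induction on $\ell(g)$. Since $Y_g$ is a finite union of irreducible strata, any component $Z$ of it is the closure of some $\Yo_{g'}$ with $g'\ge g$. Suppose that $g'\ne g$. Then $\ell(g')>m$, so $g'$ has a proper descent $i$. Put $U=U_i$.

By Lemma \ref{l:bridge}(2) and (3), $UZ$ is the closure of $\Yo_{g'^\downarrow}$ and lies in $Y_{g^\downarrow}$. It is irreducible and strictly contains $Z$, so $g^\downarrow\ne g$. Thus $i$ is also a proper descent of $g$. If $Z_0$ is the closure of $\Yo_g$, then $UZ_0$ is the closure of $\Yo_{g^\downarrow}$. By induction, $UZ_0=Y_{g^\downarrow}\supseteq Y_g$.

Choose $V\in\Yo_{g'}$ lying on no component of $Y_g$ other than $Z$. Consider the fiber of $(Y_g)^U$ over $V$. It contains $(V,0)$, it meets $Z_0^U$, and it is connected by Lemma \ref{l:sweep}. So there are two cases.
\begin{itemize}
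\item The fiber is $\PP^1$. Then the $U$-orbit of $V$ lies in $Y_g$, hence in $Z\subseteq Y_{g'}$. But this orbit meets $\Yo_{g'^\downarrow}$, and $g'^\downarrow<g'$.
\item The fiber is the point $(V,0)$. Then $V\in Z_0$, so $Z_0\subseteq Z\subseteq Y_{g'}$ by the choice of $V$. But $g<g'$.
\end{itemize}
Both cases are contradictory, so $Y_g$ is irreducible.

As $Y_g$ is defined over $\Z$, it is irreducible in characteristic zero too. It is therefore the closure of its nonempty open subset $\Yo_g$. It also belongs to the set $\cY$ of Section \ref{s:classical}, so it is good by Proposition \ref{p:spin}.
\end{proof}

\subsection{Recovering positroid varieties}\label{ss:Gr}

For a $k$-plane $L\subseteq E_{[1,m]}$, let $L'$ be its annihilator in $E_{[m+1,2m]}$. The map $L\mapsto V=L\oplus L'$ identifies $\Gr(k,m)$ with
\[
\{V\in\OG:\ \dim(V\cap E_{[1,m]})\ge k,\ \ \dim(V\cap E_{[m+1,2m]})\ge m-k\},
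\]
which is a closed union of strata.

For $[a,b]\subseteq[1,m]$, the dimensions of $V\cap E_{[a,b]}$ and $V\cap E_{[a+m,b+m]}$ record how $L$ meets the coordinate subspaces indexed by $[a,b]$ and by $[1,m]\setminus[a,b]$. These index sets are all the cyclic intervals modulo $m$. An interval of length at most $m$ that meets both halves of $\Z/2m$ contributes a sum of two such dimensions, and so gives nothing new.

The strata inside $\Gr(k,m)$ are therefore exactly the open positroid varieties. The pure spinor of $V$ is the Pl\"ucker vector of $L$, so spinor coordinates restrict to Pl\"ucker coordinates or to zero. For these strata, Theorem \ref{t:spinor} is statements (A) and (B) of the introduction.

\end{document}
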